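% Claude. Autonomous unpublished manuscript
\input amstex
\documentstyle{amsppt}
\topmatter
\title Particles, holes and adjacent special representations\endtitle
\endtopmatter
\document

\head Introduction\endhead
\subhead 0.1\endsubhead
Kraft and Procesi \cite{KP81} observed that transposition of partitions
carries a minimal degeneration of unipotent classes of $GL_n$ to another one,
and that one of the two has codimension $2$. Lusztig \cite{L21} extended this
to the special representations of any finite Coxeter group; see Theorem 0.3.

For the classical types, the argument in \cite{L21} lists two families of
adjacent pairs in type $A$ and two in types $B,D$, and matches them under
duality. That the lists are complete is stated there without proof. Juteau,
Levy and Sommers \cite{JLS} later gave a full classification in terms of Jordan
types, with ten kinds of pairs in types $B,C,D$, and determined the
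singularities and their duals. The theorem for Weyl groups can be recovered
from their work.

In this note one short lemma replaces these classifications. A symbol is viewed
as a configuration of particles and holes. The two differences of $a$-values in
the theorem then count the particles and the holes in an interval, and the
theorem follows by taking a shortest interval which contains two holes. The
argument is the same in types $A$, $B$ and $D$.

\subhead 0.2\endsubhead
Let $W$ be an irreducible finite Coxeter group and let $\Cal S_W$ be its set of
special representations \cite{L79}. This set indexes the two-sided cells of
$W$, so it carries the Kazhdan--Lusztig order $\le$ of \cite{KL}, the function
$E\mapsto a_E$, and the order reversing involution $E\mapsto E^\circ$ which
comes from multiplying cells by the longest element. We use the convention in
which the unit representation has $a=0$ and is the largest element. If $E<E'$
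then $a_E>a_{E'}$, see \cite{G12, 4.1}.

A pair $E<E'$ is {\it adjacent} if no element of $\Cal S_W$ lies strictly
between $E$ and $E'$. For such a pair we set
$$d=a_E-a_{E'},\qquad d^\circ=a_{E'{}^\circ}-a_{E^\circ}.$$

\proclaim{Theorem 0.3} Let $E<E'$ be an adjacent pair in $\Cal S_W$.

(a) At least one of $d,d^\circ$ equals $1$.

(b) $W$ has an irreducible standard parabolic subgroup $W'$ with Coxeter number
$d+1$.
\endproclaim

This is \cite{L21, Theorem 0.3}, with a small addition: there $W'$ is only
required to be an irreducible Coxeter group contained in $W$.

\subhead 0.4\endsubhead
The lemma is proved in \S1 and applied in \S2. It opens with a standard step in
the study of the dominance order \cite{M, I.(1.16)}, which Guilhot and Jacon
\cite{GJ, \S3} used in showing that adjacent symbols differ by the move of one
box. In type $A$ the conclusion of the lemma is due to Brylawski \cite{Br}; in
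types $B,D$ it amounts to the list stated in \cite{L21, 2.4}. The language of
particles and holes is the usual one for $\beta$-numbers. What is added here is
the choice of interval in 1.2 and the count in 1.3.

The proof is not free of cases. The known description of the order $\le$ is
taken as input, as in \cite{L21}, and in the nonclassical types the theorem is
still read from that description (\S3). No intersection cohomology polynomials
need to be computed. In \cite{L21} such polynomials single out a preferred
$W'$; we do not discuss that refinement, nor the description of adjacency by
truncated induction in \cite{L21, \S5}.

\head 1. Particles and holes\endhead
\subhead 1.1\endsubhead
Fix $m\in\{1,2\}$ and integers $M\ge1$, $N\ge0$. Let $Z$ be the set of
sequences $z=(z_1\le\dots\le z_M)$ of integers $\ge0$ with sum $N$ in which no
value occurs more than $m$ times. For $z,z'\in Z$ we write $z\le z'$ if
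$$D_k:=\sum_{i\le k}(z_i-z'_i)\ge0\qquad\text{for }k=1,\dots,M.$$
Since $D_M=0$, this is the dominance order.

We regard each integer $v\ge0$ as a {\it site} with $m$ places. Each entry of
$z$ equal to $v$ is a {\it particle} filling one of these places, and each
unfilled place is a {\it hole}. A site is {\it occupied} if it carries a
particle. We write $(p,q)$ for the set of sites strictly between $p$ and $q$.

Let $z'\in Z$ and let $p,q$ be occupied sites of $z'$ with $p+2\le q$. The {\it
move} at $p,q$ takes one particle from $p$ to $p+1$ and one from $q$ to $q-1$.
It is {\it allowed} if the result lies in $Z$. We denote by $P$ the number of
particles and by $H$ the number of holes of $z'$ in $(p,q)$, so that
$$P+H=m(q-p-1).$$

\proclaim{Lemma 1.2} Let $z<z'$ in $Z$. There is an allowed move from $z'$ with
$P=0$ or $H=2$ whose result $z''$ satisfies $z\le z''<z'$.
\endproclaim

Let $i$ be the first index with $D_i>0$ and let $j$ be the first index after
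$i$ with $D_j=0$. Then $z'_i<z_i\le z_j<z'_j$. Thus $z$ has at least $j-i+1$
particles in $(z'_i,z'_j)$, whereas $z'$ has at most $j-i-1$. It follows that
$z'$ has at least two holes in this interval.

From now on particles and holes are those of $z'$. Among the pairs of occupied
sites $p<q$ in $[z'_i,z'_j]$ such that $(p,q)$ contains at least two holes,
choose one with $q-p$ minimal. Then:

(a) {\it if $r\in(p,q)$ is occupied, each of $(p,r)$, $(r,q)$ contains at most
one hole.}

The site $p+1$ has a hole, since otherwise $r=p+1$ would contradict (a). The
same holds for $q-1$, and if $p+1=q-1$ this site has two holes. Hence the move
at $p,q$ is allowed.

Let $k$ be the last index with $z'_k=p$ and let $l$ be the first with
$z'_l=q$. Then $i\le k<l\le j$. The move adds $1$ to $z'_k$ and subtracts $1$
from $z'_l$, and the sequence remains weakly increasing. So it raises by $1$
the partial sums with indices $k,\dots,l-1$ and changes no others. As
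$D_k,\dots,D_{l-1}$ are positive, we have $z\le z''<z'$.

Finally assume that $P>0$, and let $r$ be the first occupied site in $(p,q)$.
If $r=p+1$, then $(p,r]$ contains at most $m-1\le1$ holes. If $r>p+1$, the site
$p+1$ has $m$ holes, so that $m=1$ by (a); then $r$ has no hole, and again
$(p,r]$ contains at most one. By (a) there is at most one more hole in $(r,q)$.
Thus $H=2$. The lemma is proved.

\subhead 1.3\endsubhead
For a finite sequence $z$ we set $\nu(z)=\sum_{i<j}\min(z_i,z_j)$. For $z\in Z$
let $z^\circ$ be the sequence which has one entry $N-v$ for each hole of $z$ at
a site $v\in[0,N]$. We show:

(a) {\it if an allowed move takes $z'$ to $z''$, then}
$$\nu(z'')-\nu(z')=P+1,\qquad \nu(z'{}^\circ)-\nu(z''{}^\circ)=H-1.$$

The pair formed by the two moving particles contributes $1$ to the first
difference. Any other particle, at a site $r$, contributes the change in
$\min(r,p)+\min(r,q)$, which is $1$ if $p<r<q$ and $0$ otherwise. This gives
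the first formula.

In passing from $z''$ back to $z'$, a hole goes from $p$ to $p+1$ and a hole
goes from $q$ to $q-1$. So $z'{}^\circ$ is obtained from $z''{}^\circ$ by the
move at $N-q,N-p$. The particles of $z''{}^\circ$ in $(N-q,N-p)$ correspond to
the holes of $z''$ in $(p,q)$, of which there are $H-2$. The second formula now
follows from the first.

\head 2. Types $A,B,D$\endhead
\subhead 2.1\endsubhead
We take $Z$ as in 1.1 with
$$\matrix
W & m & M & N\\
A_{n-1}\ (n\ge2) & 1 & n & n(n+1)/2\\
B_n\ (n\ge2) & 2 & 2n+1 & n(n+1)\\
D_n\ (n\ge4) & 2 & 2n & n^2.
\endmatrix$$
For $E\in\Cal S_W$ let $z(E)\in Z$ consist of the $M$ $\beta$-numbers of the
partition of $E$ (type $A$), or of all the entries of the symbol of $E$ written
with $M$ entries (types $B,D$). In type $D$ let $\gamma$ be the order
preserving involution of $\Cal S_W$ given by conjugation by the Weyl group of
type $B_n$. In types $A,B$ let $\gamma=1$. We use the following known facts.

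(a) The map $E\mapsto z(E)$ is onto $Z$ and its fibres are the orbits of
$\gamma$. If some value occurs exactly once in $z(E)$, then $\gamma E=E$.

(b) The integers $a_E-\nu(z(E))$ and $a_{E^\circ}-\nu(z(E)^\circ)$ do not
depend on $E$.

(c) We have $z(E)\le z(E')$ if and only if $E\le E'$ or $E\le\gamma E'$.

Here (a) is the parametrization of special representations, and (b) combines
the formula for $a_E$ with the rule that $E^\circ=E\otimes\text{\rm sgn}$ has
the complementary symbol; see \cite{L79}, \cite{L84, 4.4--4.6}. For (c) see
\cite{GI, 2.11 and \S8}, which rests on \cite{Sp83} and \cite{G12}.

\subhead 2.2\endsubhead
Let $E<E'$ be adjacent and put $z=z(E)$, $z'=z(E')$. Then $z\le z'$ by 2.1(c),
and $z\ne z'$ since $a_E\ne a_{E'}$. Let $z'',p,q,P,H$ be given by Lemma 1.2.

By 2.1(a),(c) there is $E''\ge E$ with $z(E'')=z''$, and we have $E''\le E'$ or
$E''\le\gamma E'$. The value $p$ occurs exactly once in one of $z',z''$, so
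$\gamma$ fixes one of $E',E''$. Hence $E''<E'$ in either case, and adjacency
forces $E''=E$. Thus $z''=z$. From 1.3(a) and 2.1(b) we obtain
$$d=P+1,\qquad d^\circ=H-1.$$
Since $P=0$ or $H=2$, this proves 0.3(a).

\subhead 2.3\endsubhead
We prove 0.3(b). If $d=1$ we take $W'$ of type $A_1$. Otherwise $P>0$ and
$H=2$. Then $h=d+1$ satisfies
$$h=P+2=P+H=m(q-p-1).$$
So $h\ge3$ and $h$ is a multiple of $m$. Moreover $h$ is the number of
particles of $z$ in $(p,q)$, so $h\le M$.

In type $A_{n-1}$ we take $W'$ of type $A_{h-1}$. In type $B_n$ we take $W'$ of
type $B_{h/2}$. In type $D_n$ we cannot have $h=2n$: all entries of $z$ would
then be positive, and their sum would be at least $2(1+\dots+n)>N$. Hence
$h\le2n-2$, and we take $W'$ of type $D_{h/2+1}$, where $D_3=A_3$. In each case
$W'$ is a standard parabolic subgroup with Coxeter number $h$.

\head 3. The remaining types\endhead
\subhead 3.1\endsubhead
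It is enough to check the following statement.

(a) {\it One of $d,d^\circ$ is $1$, and $d+d^\circ$ is the Coxeter number of an
irreducible standard parabolic subgroup of $W$.}

Indeed, if $d=1$ we take $W'$ of type $A_1$, and otherwise $d+1=d+d^\circ$.
Replacing $E<E'$ by its {\it dual} $E'{}^\circ<E^\circ$ exchanges $d$ and
$d^\circ$, so we need only check (a) for one pair out of each two dual pairs.

We attach to $E$ the label $[a_E,a_{E^\circ}]$. In passing from $E'$ down to
$E$, the first number rises by $d$ and the second falls by $d^\circ$.

\subhead 3.2. Types $I_2(k),H_3,H_4$\endsubhead
Here $k\ge5$, so that $G_2$ is included. In these types $\le$ is a linear order
\cite{G12, 3.5}, and the values of $a$ are given in \cite{GP, \S6.5 and
Appendix C}. Each chain has a self-dual middle term, and its upper half is as
follows.

$I_2(k)$:\quad $[0,k]>[1,1]$.

$H_3$:\quad $[0,15]>[1,6]>[2,5]>[3,3]$.

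$H_4$:\quad $[0,60]>[1,31]>[2,22]>[3,18]>[4,16]>[5,15]>[6,6]$.

We always have $d=1$. In type $I_2(k)$ we have $d+d^\circ=k$. In type $H_3$ the
values of $d+d^\circ$ are $2,3,10$, the Coxeter numbers of $A_1,A_2,H_3$. In
type $H_4$ there are also $5,30$, those of $I_2(5),H_4$. This proves 3.1(a) in
these types.

\subhead 3.3. Types $F_4,E_6,E_7,E_8$\endsubhead
The Springer correspondence identifies $(\Cal S_W,\le)$ with the set of special
unipotent classes under the closure order \cite{G12, \S5}. Then $a_E$ is half
the codimension of the class in the unipotent variety, and $E\mapsto E^\circ$
is the Lusztig--Spaltenstein duality. The order and the duality are tabulated
in \cite{Sp82} and \cite{Ca, \S13.4}.

Up to duality, the adjacent pairs are the links in the chains below. Braces
enclose classes with the same label; a link to or from braces stands for one
link for each class inside. We write $\gg$ instead of $>$ when $d>1$.

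\medpagebreak
{\it Type $F_4$.}

$F_4[0,24]>F_4(a_1)[1,13]>F_4(a_2)[2,10]>\{B_3,C_3\}[3,9]>F_4(a_3)[4,4]$.

\medpagebreak
{\it Type $E_6$.}

$E_6[0,36]>E_6(a_1)[1,25]>D_5[2,20]>E_6(a_3)[3,15]>D_5(a_1)[4,13]
>(A_4+A_1)[5,11]>A_4[6,10]>D_4(a_1)[7,7]$;

$D_5(a_1)[4,13]\gg D_4[6,12]>D_4(a_1)[7,7]$.

\medpagebreak
{\it Type $E_7$.}

$E_7[0,63]>E_7(a_1)[1,46]>E_7(a_2)[2,37]>E_7(a_3)[3,30]>E_6(a_1)[4,25]
>E_7(a_4)[5,22]>\{D_6(a_1),D_5+A_1,A_6\}[6,21]>E_7(a_5)[7,16]>E_6(a_3)[8,15]
>(D_5(a_1)+A_1)[9,14]>\{D_5(a_1),A_4+A_2\}[10,13]>(A_4+A_1)[11,11]$;

$E_7(a_2)[2,37]>E_6[3,36]>E_6(a_1)[4,25]$;

$\{D_6(a_1),D_5+A_1\}[6,21]>D_5[7,20]>E_6(a_3)[8,15]$;

$E_7(a_5)[7,16]\gg A_5''[12,15]>A_4[13,10]$.

\medpagebreak
{\it Type $E_8$.}

$E_8[0,120]>E_8(a_1)[1,91]>E_8(a_2)[2,74]>E_8(a_3)[3,63]>E_8(a_4)[4,52]
>E_8(b_4)[5,47]>E_8(a_5)[6,42]>E_8(b_5)[7,37]>E_8(a_6)[8,32]>D_7(a_1)[9,31]
>E_8(b_6)[10,28]>(E_6(a_1)+A_1)[11,26]>D_7(a_2)[12,24]>(D_5+A_2)[13,23]
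>\{E_7(a_4),A_6+A_1\}[14,22]>A_6[15,21]>E_8(a_7)[16,16]$;

$E_8(b_4)[5,47]>E_7(a_1)[6,46]>E_8(b_5)[7,37]\gg E_6[12,36]>E_6(a_1)[13,25]$;

$D_7(a_1)[9,31]>E_7(a_3)[10,30]>(E_6(a_1)+A_1)[11,26]\gg E_6(a_1)[13,25]
>E_7(a_4)[14,22]>D_6(a_1)[15,21]>E_8(a_7)[16,16]$;

$D_6(a_1)[15,21]\gg D_5[20,20]$.

\medpagebreak
(For comparison with \cite{L21, \S4}: the link $E_7(a_5)>E_6(a_3)$ in type
$E_7$ is not printed there, and the dual of $E_7(a_1)>E_8(b_5)$ in type $E_8$
is marked $G_2$ although it has $d=9$.)

\subhead 3.4\endsubhead
Only five links in 3.3 have $d>1$, and in each of them the second number falls
by $1$. The values taken by $d+d^\circ$ are listed below, each with the type of
a standard parabolic subgroup having that Coxeter number.
$$\matrix
W & d+d^\circ & \text{subgroups}\\
F_4 & 2,4,6,12 & A_1,B_2,B_3,F_4\\
E_6 & 2,3,4,6,12 & A_1,A_2,A_3,A_5,E_6\\
E_7 & 2,3,4,6,8,10,12,18 & A_1,A_2,A_3,A_5,D_5,D_6,E_6,E_7\\
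E_8 & 2,3,4,5,6,10,12,18,30 & A_1,A_2,A_3,A_4,A_5,D_6,E_6,E_7,E_8
\endmatrix$$
Thus 3.1(a) holds in these types as well. This completes the proof of
Theorem 0.3.

\widestnumber\key{KP81}
\Refs
\ref\key{Br}\by T.Brylawski\paper The lattice of integer partitions
\jour Discrete Math.\vol6\yr1973\pages201--219\endref
\ref\key{Ca}\by R.W.Carter\book Finite groups of Lie type: conjugacy classes
and complex characters\publ Wiley\yr1985\endref
\ref\key{G12}\by M.Geck\paper On the Kazhdan--Lusztig order on cells and
families\jour Comment. Math. Helv.\vol87\yr2012\pages905--927\endref
\ref\key{GI}\by M.Geck and L.Iancu\paper Ordering Lusztig's families in type
$B_n$\jour J. Algebraic Combin.\vol38\yr2013\finalinfo arXiv:1205.3762\endref
\ref\key{GP}\by M.Geck and G.Pfeiffer\book Characters of finite Coxeter groups
and Iwahori--Hecke algebras\publ Oxford Univ. Press\yr2000\endref
\ref\key{GJ}\by J.Guilhot and N.Jacon\paper Ordering families using Lusztig's
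symbols in type $B$: the integer case\jour J. Algebraic Combin.\vol41\yr2015
\finalinfo arXiv:1308.3945\endref
\ref\key{JLS}\by D.Juteau, P.Levy and E.Sommers\paper Minimal special
degenerations and duality\jour arXiv:2310.00521\endref
\ref\key{KL}\by D.Kazhdan and G.Lusztig\paper Representations of Coxeter groups
and Hecke algebras\jour Invent. Math.\vol53\yr1979\pages165--184\endref
\ref\key{KP81}\by H.Kraft and C.Procesi\paper Minimal singularities in $GL_n$
\jour Invent. Math.\vol62\yr1981\pages503--515\endref
\ref\key{L79}\by G.Lusztig\paper A class of irreducible representations of a
Weyl group\jour Proc. Kon. Nederl. Akad. (A)\vol82\yr1979\pages323--335\endref
\ref\key{L84}\by G.Lusztig\book Characters of reductive groups over a finite
field\bookinfo Ann. of Math. Studies 107\publ Princeton Univ. Press\yr1984\endref
\ref\key{L21}\by G.Lusztig\paper Adjacency for special representations of a
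Weyl group\jour arXiv preprint\yr2021\endref
\ref\key{M}\by I.G.Macdonald\book Symmetric functions and Hall polynomials
\bookinfo 2nd ed.\publ Oxford Univ. Press\yr1995\endref
\ref\key{Sp82}\by N.Spaltenstein\book Classes unipotentes et sous-groupes de
Borel\bookinfo Lecture Notes in Math. 946\publ Springer\yr1982\endref
\ref\key{Sp83}\by N.Spaltenstein\paper A property of special representations of
Weyl groups\jour J. Reine Angew. Math.\vol343\yr1983\pages212--220\endref
\endRefs
\enddocument
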